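\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ret}[1]{(\mathcal R_{#1})}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the Kalinin--Spatzier theorem]
{A short proof of the Kalinin--Spatzier theorem on invariant measures
for higher rank abelian actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalinin and Spatzier proved that an ergodic measure for a higher rank
algebraic action is a Haar extension of a zero entropy measure, provided
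that certain singular elements have large ergodic components. We give a
short proof of their theorem in its full generality. It replaces the
analysis of conditional measures on foliations, including their product
structure, by two applications of Birkhoff's ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns measures on a compact homogeneous space $G/\Gamma$ which
are invariant under a diagonalizable subgroup $A\cong\R^k$, $k\ge2$. The
subject grew out of Furstenberg's work on the maps $\times2$ and $\times3$ of
the circle \cite{F} and the theorems of Lyons, Rudolph and Johnson on their
invariant measures \cite{Ly,Ru,J}. Katok and Spatzier reached homogeneous
spaces by exploiting singular elements of $A$, which act isometrically along
some invariant foliations \cite{KS}. Kalinin and Spatzier then treated
arbitrary connected Lie groups, under an ergodicity assumption on these
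elements \cite[Theorem 3.1]{KaS}. Their results on isomorphisms and joinings
rest on this theorem, and it is the theorem we reprove.

The proof in \cite{KaS} studies conditional measures on foliations. On a
coarse Lyapunov leaf, the support of such a measure is shown to be an orbit of
isometries, then to be a coset by a curvature argument, and then to carry Haar
measure. Stable leaves are reached by an induction which adds one dimension at
a time. Ratner's theorem gives a factor, whose entropy is computed with the
help of Chabauty's theorem and Hu's subadditivity theorem \cite{H}. We know of
no later proof in print, but the literature now allows a shorter one. The
induction can be replaced by the product structure of leafwise measures, due
to Einsiedler and Katok and to Lindenstrauss \cite{EK1,EK2,L}, and the entropy
can be read off from these measures. That route requires the theory developed
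in \cite[\S\S6--8]{EL1}. Leafwise measures are also the main tool of
\cite{EL2}, which treats tori and solenoids without the ergodicity assumption.

Our proof needs none of this theory. For a subgroup $V$ we ask only
\emph{which elements of $V$ can carry one typical point to another}. Suppose
that a singular element $a$ commutes with a coarse Lyapunov subgroup $U$, and
let $\nu_x$ be the limit distribution of the orbit $a^nx$. If $u\in U$ and
both $x$ and $ux$ are typical, then
\[
 u\,\nu_x=\nu_{ux}=\nu_x ,
\]
first by commutation and then by the ergodicity assumption. The stabilizer of
$\nu_x$ in $U$ does not depend on $x$, by recurrence, so $u$ preserves $\mu$.
This replaces the whole analysis on a coarse Lyapunov leaf. The passage to
stable leaves uses only that two typical orbits visit a large compact set at
the same times. The same lemma, used once more, shows that the factor has zero
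entropy for every element of $A$. Conditional measures on leaves appear only
when we translate the result into the language of \cite{KaS}. The one deep
result that we use is Ratner's theorem, in the same role as in \cite{KaS}.

Several ideas are borrowed. The use of isometric singular elements, and of the
Pinsker algebra to pass from stable to unstable leaves, is from \cite{KS}.
Comparing Birkhoff limits along leaves is Hopf's argument. Translating them by
a centralizer is familiar from unipotent dynamics, and Deroin and Hurtado
compare Birkhoff limits of singular elements in a different problem
\cite{DH}. Simultaneous visits to a compact set are the mechanism behind the
product structure \cite{EK1,L}, and Proposition \ref{glue} can be seen as a
version of it for sets. The construction of $H$ from Ratner's theorem,
including the statement of Lemma \ref{constant}, follows \cite{KaS}; compare
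\cite{MT}. The entropy criterion in Proposition \ref{pinsker} is a special
case of \cite[Theorem B]{LY}.

Section \ref{prelim} fixes notation and Section \ref{main} states the theorem.
The proof occupies Sections \ref{proofmain} and \ref{returns}. For
completeness, Section \ref{entropy} derives the entropy criterion from a
classical formula for finite partitions.

\section{Preliminaries and Notations.}\label{prelim}

Throughout, $G$ is a connected Lie group with Lie algebra $\g$, $\Gamma$ is a
uniform lattice, and $X=G/\Gamma$. The subgroup $A\cong\R^k$, $k\ge2$, acts on
$X$ by left translations, and each $\Ad(a)$, $a\in A$, is diagonalizable over
$\C$. The probability measure $\mu$ is $A$-invariant and ergodic. We assume
that
\begin{equation}\label{standing}
 \text{all eigenvalues of $\Ad(A)$ are real, or $\mu$ is weakly mixing for $A$.}
\end{equation}

\subsection{Lyapunov Subgroups.}
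Grouping the common eigenspaces of $\Ad(A)$ by the moduli of the eigenvalues
gives $\g=\bigoplus\g_\chi$, where the \emph{Lyapunov exponents} $\chi$ are
linear functionals on $A$ and
$[\g_\chi,\g_{\chi'}]\subset\g_{\chi+\chi'}$. Fix a Euclidean norm for which
this sum is orthogonal and $\|\Ad(a)v\|=e^{\chi(a)}\|v\|$ for $v\in\g_\chi$.
It defines a right-invariant metric on $G$ and a metric $d$ on $X$. An element
of $A$ is \emph{regular} if no nonzero exponent vanishes on it.

A nonzero exponent $\chi$ determines the half-space $P=\{\chi>0\}$. The
\emph{coarse Lyapunov subspace} $E^P$ is the sum of all $\g_\chi$ with this
half-space. For $c\in A$ put $E_c^-=\bigoplus_{\chi(c)<0}\g_\chi$. These are
subalgebras consisting of ad-nilpotent elements. The exponential map
identifies them with Lie subgroups $W^P$ and $W_c^-$: it is onto by
nilpotency, and one-to-one because an element of $A$ contracts them. We give
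these subgroups the topology of their Lie algebras. Their orbits are the
leaves of the coarse Lyapunov and stable foliations. A closed subgroup of
$W_c^-$ normalized by $c$ is connected, since a power of $c$ conjugates any
given element into the identity component.

\subsection{Measure--Theoretic Notations.}
For a compact metric space $Z$, let $\Prob(Z)$ be the compact metrizable space
of its Borel probability measures. The stabilizer in $G$ of $\nu\in\Prob(X)$
is a closed subgroup $\Lambda(\nu)$. We write $\Lambda=\Lambda(\mu)$.

A map $f$ on $X$ is \emph{constant along} a subgroup $V$ if there is a conull
set $X'$ such that $f(vx)=f(x)$ whenever $v\in V$ and $x,vx\in X'$. Let
$\xi_a$ be the partition into ergodic components of $a$, and $\xi(W^P)$ the
measurable hull of the foliation by $W^P$-orbits. The relation
$\xi_a\le\xi(W^P)$ says that each $a$-invariant measurable set agrees mod $0$
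with a union of leaves. Applying this to the preimages of a countable base,
we see that every $a$-invariant measurable map to a compact metric space is
then constant along $W^P$.

We use two known results.

\begin{theorem}[Ratner \cite{R}]\label{ratner}
Let $L\subset G$ be a connected Lie subgroup consisting of $\Ad$-unipotent
elements, and let $\nu\in\Prob(X)$ be $L$-invariant and ergodic. Then $\nu$ is
the Haar measure on a compact orbit of the identity component
$\Lambda(\nu)^0$.
\end{theorem}

\begin{proposition}[{\cite[Theorem B]{LY}}]\label{pinsker}
Let $c\in A$ and let $E\subset X$ be a Borel set. The partition
$\{E,X\setminus E\}$ has zero entropy for $c$ if and only if $1_E$ is constant
along $W_c^-$. Consequently, a measurable factor has zero entropy for $c$ if
and only if the factor map is constant along $W_c^-$.
\end{proposition}

\subsection{Two Consequences of Recurrence.}

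\begin{lemma}\label{constant}
Let $\phi$ be a measurable map from $X$ to the subspaces of $\g$ such that,
for each $c\in A$, $\phi(cx)=\Ad(c)\phi(x)$ almost everywhere. Then $\phi$ is
almost everywhere equal to one $\Ad(A)$-invariant subspace.
\end{lemma}

\begin{proof}
By ergodicity $m=\dim\phi(x)$ is constant. Let $p_i(x)$ be the Pl\"ucker
coordinates of $\phi(x)$ in a basis of $\bigwedge^m\g_\C$ which diagonalizes
$A$. The set of $i$ with $p_i(x)\neq0$ is also constant. For $i,j$ in this
set, $f=p_i/p_j$ satisfies $f(cx)=\psi(c)f(x)$ for a continuous character
$\psi:A\to\C^*$, and Poincar\'e recurrence forces $|\psi|=1$. If the
eigenvalues are real, then $\psi=1$ because $A$ is connected, and $f$ is
constant by ergodicity. If $\mu$ is weakly mixing, $f$ is constant because it
is an eigenfunction.
\end{proof}

We will apply this to Lie algebras of stabilizers. For a continuous action on
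a compact metric space, the Lie algebra of the stabilizer of $z$ is a Borel
function of $z$, because the condition $\exp(F)z=\{z\}$ is closed in the pair
formed by $z$ and the subspace $F$.

\begin{lemma}\label{empty}
Let $c\in A$, and let $D\subset X\times W_c^-$ be a Borel set invariant under
$(x,w)\mapsto(cx,cwc^{-1})$. If almost every fiber $D_x$ misses a
neighborhood of $e$, then almost every fiber is empty.
\end{lemma}

\begin{proof}
The function $r(x)=\inf\{\|\log w\|:w\in D_x\}$ is $\mu$-measurable, since
projections of Borel sets are. It is positive almost everywhere, and
$r(cx)\le\theta r(x)$ for some $0<\theta<1$. Thus no point returns infinitely
often to $\{\varepsilon<r<1/\varepsilon\}$. These sets are therefore null, and
$r=\infty$ almost everywhere.
\end{proof}

\section{Main Result.}\label{main}

\begin{theorem}[{Kalinin and Spatzier \cite[Theorem 3.1]{KaS}}]\label{im}
Let $G$, $\Gamma$, $A$ and $\mu$ be as in Section \ref{prelim}, so that
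\eqref{standing} holds. Let $b\in A$ be regular. Assume that for every coarse
Lyapunov subgroup $W^P\subset W_b^-$ some $a\in\partial P$ satisfies
$\xi_a\le\xi(W^P)$. Then $G$ has a closed connected subgroup $H$, with Lie
algebra $\h$, for which the following hold.
\begin{enumerate}
\item $H$ is normalized by $A$.
\item $\mu$ is $H$-invariant.
\item For every $c\in A$, the conditional measure of $\mu$ on almost every
leaf of $W_c^-$ is Haar measure on one orbit of $\exp(E_c^-\cap\h)$.
\item Almost every orbit $Hx$ is compact, and the Haar measures on these
orbits are the $H$-ergodic components of $\mu$. The space of components is a
measurable factor of the $A$-action, and every $c\in A$ has zero entropy on
it.
\item Let $N=N_G(H)$. Assume that $Ny$ is compact for a point $y=g\Gamma$
whose $A$-orbit is dense in $\supp\mu$. Then $\supp\mu\subset Ny$, and all
$H$-orbits in $Ny$ are compact. The action of $A$ on $H\backslash Ny$ is
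algebraically isomorphic to the action of $g^{-1}Ag$ on the homogeneous space
\[
 (g^{-1}Hg)\backslash (g^{-1}Ng)/(\Gamma\cap g^{-1}Ng).
\]
The image of $\mu$ in this factor has zero entropy for every $c\in A$, and the
conditional measures on the fibers are Haar.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} In \cite{KaS}, (3) is asserted for $c=b$ and the
entropy claim in (4) for $c$ in the Weyl chamber of $b$. They are extended to
all $c$ there only under the additional assumption in (5). The proof below
does not need that assumption for the extension.

\section{Proof of Theorem \ref{im}}\label{proofmain}

\subsection{Scheme of the proof}
Let $H\subset\Lambda$ be a closed subgroup normalized by $A$. A subgroup
$V\subset G$ \emph{has property} $\Ret H$ if there is a conull Borel set $X'$
such that
\[
 v\in V,\quad x\in X',\quad vx\in X'\qquad\Longrightarrow\qquad v\in H .
\]
We call $X'$ a \emph{good set} for $V$. The theorem follows from two
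statements, which are proved in Section \ref{returns}.

\begin{proposition}\label{coarse}
If $W^P\subset W_b^-$ and $\xi_a\le\xi(W^P)$ for some $a\in\partial P$, then
$W^P$ has property $\Ret\Lambda$.
\end{proposition}

\begin{proposition}\label{glue}
Let $H\subset\Lambda$ be a closed subgroup normalized by $A$, and let
$c\in A$. If every coarse Lyapunov subgroup of $W_c^-$ has property $\Ret H$,
then so does $W_c^-$.
\end{proposition}

Together they show that $W_b^-$ has property $\Ret\Lambda$. Ratner's theorem
will then provide $H$, and a second use of Proposition \ref{glue} will give
$\Ret H$ for all stable subgroups.

\subsection{The subgroup $H$}
The group $L=\Lambda\cap W_b^-$ is closed in $W_b^-$ and normalized by $A$.
Hence it is connected, and its elements are $\Ad$-unipotent. Let
$\pi:x\mapsto\mu_x$ be the decomposition of $\mu$ into $L$-ergodic components,
chosen to be constant on $L$-orbits. By uniqueness of the decomposition,
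$\mu_{cx}=c\mu_x$ almost everywhere for each $c\in A$. Thus $\pi$ is a factor
map of the $A$-action onto $(\Prob(X),\pi_*\mu)$.

By Lemma \ref{constant}, $\Lambda(\mu_x)^0$ is almost everywhere equal to one
closed connected subgroup $H$, normalized by $A$. By Theorem \ref{ratner}, and
since $x\in\supp\mu_x$ almost everywhere, there is a conull set of $x$ for
which $Hx$ is compact and $\mu_x$ is its Haar measure. In particular $\mu$ is
$H$-invariant and the $\mu_x$ are also its $H$-ergodic components. This proves
(1), (2), and all of (4) except the entropy claim. For $x,x'$ in this conull
set,
\begin{equation}\label{fibers}
 \pi(x')=\pi(x)\quad\Longleftrightarrow\quad x'\in Hx .
\end{equation}

\subsection{Entropy of the measurable factor}

\begin{lemma}\label{equiv}
For $c\in A$, the group $W_c^-$ has property $\Ret H$ if and only if
$h_{\pi_*\mu}(c)=0$.
\end{lemma}

\begin{proof}
By Proposition \ref{pinsker} and \eqref{fibers}, the entropy vanishes if and
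only if there is a conull set $X'$ such that $wx\in Hx$ whenever
$w\in W_c^-$ and $x,wx\in X'$. So it suffices to show that
\[
 D_x=\{w\in W_c^-\setminus H:\ wx\in Hx\}
\]
is empty for almost every $x$. A compact orbit $Hx$ is an embedded
submanifold. Hence, if $w$ is close to $e$ and $wx\in Hx$, then $wx=hx$ with
$h\in H$ close to $e$, and $w=h$ because $\Gamma$ is discrete. Thus Lemma
\ref{empty} applies.
\end{proof}

Since $W_b^-$ has property $\Ret\Lambda$ and $\pi$ is $L$-invariant, $\pi$ is
constant along $W_b^-$. Proposition \ref{pinsker} gives
$h_{\pi_*\mu}(b^{-1})=h_{\pi_*\mu}(b)=0$. By Lemma \ref{equiv}, both $W_b^-$
and $W_{b^{-1}}^-$ have property $\Ret H$. As $b$ is regular, each coarse
Lyapunov subgroup lies in one of these two groups. Proposition \ref{glue} now
shows that
\begin{equation}\label{all}
 W_c^-\text{ has property }\Ret H\text{ for every }c\in A .
\end{equation}
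Lemma \ref{equiv} completes the proof of (4).

\subsection{Conditional measures on stable leaves}
Conclusion (3) is a translation of (2) and \eqref{all}. The group
$L_c=H\cap W_c^-$ is connected, so it equals $\exp(E_c^-\cap\h)$. The
conditional measure on almost every leaf is carried by a good set for $W_c^-$,
and hence by one $L_c$-orbit. It remains to see that it is $L_c$-invariant.

Take a foliation box $B\times T\to X$, $(w,t)\mapsto wt$, with
$B\subset W_c^-$ open and $T$ a transversal. An element $l\in L_c$ preserves
$\mu$, and it acts by $(w,t)\mapsto(lw,t)$ wherever $w,lw\in B$. By uniqueness
of disintegration, this partial translation preserves the conditional measure
of almost every plaque. This holds simultaneously for a countable dense set of
$l$, and then for all $l$ by continuity. This proves (3).

\subsection{The algebraic factor}
Make the assumption in (5). Since $A\subset N$ and $Ny$ is closed,
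$\supp\mu\subset Ny$. So some $x_0\in Ny$ has a compact $H$-orbit, and then
$Hnx_0=nHx_0$ is compact for every $n\in N$.

Identify $Ny$ with $N/\Delta$, where $\Delta=N\cap g\Gamma g^{-1}$. As $Hy$ is
compact, $H\Delta$ is closed in $N$. The image $\bar\Delta$ of $\Delta$ in the
Lie group $N/H$ is therefore closed, countable and cocompact, so it is a
uniform lattice. Thus $H\backslash Ny=(N/H)/\bar\Delta$, with $A$ acting by
left translations, and conjugation by $g$ gives the model in (5). By
\eqref{fibers}, the projection $Ny\to H\backslash Ny$ has the same fibers as
$\pi$ on a conull set. The two maps define the same measurable factor, so the
remaining claims in (5) follow from (4).

\section{Stable subgroups have property $(\mathcal R)$}\label{returns}

\subsection{Step 1: proof of Proposition \ref{coarse}}
Put $U=W^P$, and let $\kappa$ be the automorphism $u\mapsto aua^{-1}$ of $U$.
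It is orthogonal on $E^P$ because $a\in\partial P$. The closure $K$ of its
powers is thus a compact abelian group of automorphisms of $U$, commuting with
conjugation by $A$. Let $m_K$ be its Haar probability measure. If the
eigenvalues are real, then $K$ is trivial and can be ignored.

Let $u\in U$, $c\in A$ and $\rho\in K$ act on $X\times K$, and hence on
$\Prob(X\times K)$, by
\[
 u(z,\sigma)=(\sigma(u)z,\sigma),\qquad c(z,\sigma)=(cz,\sigma),\qquad
 \tau_\rho(z,\sigma)=(z,\rho\sigma).
\]
Then $c$ commutes with $\tau_\rho$, and $c\circ u=(cuc^{-1})\circ c$. Define
\[
 \nu_x=\lim_{M\to\infty}\frac1M\sum_{n=0}^{M-1}\delta_{(a^nx,\,\kappa^n)}
 \ \in\ \Prob(X\times K).
\]
The limit exists for almost every $x$. Indeed, by Birkhoff's theorem the orbit
of $(x,\sigma)$ under $\tau_\kappa\circ a$ has a limit distribution for
$(\mu\times m_K)$-almost every $(x,\sigma)$, and we may translate by
$\tau_\sigma^{-1}$. Since $a^nux=\kappa^n(u)a^nx$, the definition gives
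\begin{equation}\label{identities}
 \nu_{ux}=u\nu_x,\qquad \nu_{cx}=c\nu_x,\qquad \tau_\kappa\nu_{ax}=\nu_x
\end{equation}
for all $u\in U$ and $c\in A$, whenever $\nu_x$ exists. By dominated
convergence, $\int\nu_x\,d\mu(x)=\mu\times m_K$.

\smallskip
\emph{The stabilizer of $\nu_x$ preserves $\mu$.}
Let $S_x=\{u\in U:u\nu_x=\nu_x\}$. This is a closed subgroup of $U$, and
$S_{cx}=cS_xc^{-1}$. By Lemma \ref{constant}, its identity component is almost
everywhere equal to one group $S$, normalized by $A$. Lemma \ref{empty},
applied to $b$ and $D_x=S_x\setminus S$, gives $S_x=S$ almost everywhere.
Hence each $u\in S$ preserves $\int\nu_x\,d\mu=\mu\times m_K$. This means that
$\sigma(u)\mu=\mu$ for almost every $\sigma\in K$, and so for every $\sigma$
by continuity. In particular $S\subset\Lambda$.

\smallskip
\emph{Elements joining typical points lie in the stabilizer.}
By \eqref{identities}, the $K$-orbit of $\nu_x$ is an $a$-invariant function
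of $x$, with values in the compact metrizable space $\Prob(X\times K)/K$. By
hypothesis it is constant along $U$ on some conull Borel set $X'$. Shrinking
$X'$, we may assume that each $x\in X'$ satisfies $S_x=S$ and, by Poincar\'e
recurrence, that $b^{n_i}\nu_x\to\nu_x$ for some $n_i\to\infty$.

Let $u\in U$ and $x,ux\in X'$. Then $u\nu_x=\nu_{ux}=\tau_\rho\nu_x$ for some
$\rho\in K$. Applying $b^{n_i}$ we get
\[
 (b^{n_i}ub^{-n_i})\,b^{n_i}\nu_x=\tau_\rho\,b^{n_i}\nu_x .
\]
Since $b$ contracts $U$, in the limit $\nu_x=\tau_\rho\nu_x$. Therefore
$u\nu_x=\nu_x$, and $u\in S\subset\Lambda$. \qed

\subsection{Step 2: proof of Proposition \ref{glue}}
Consider the subalgebras $\mathfrak v\subset E_c^-$ which are sums of coarse
Lyapunov subspaces. We show by induction on the number of summands that
$V=\exp\mathfrak v$ has property $\Ret H$. The case $\mathfrak v=0$ is
trivial.

Let $\mathfrak v\ne0$. The elements of $A$ on which all exponents of
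$\mathfrak v$ are negative form an open polyhedral cone containing $c$. In a
face of codimension one, choose a point $a$ lying on only one of the
hyperplanes $\partial P$. The exponents of $\mathfrak v$ which vanish at $a$
are proportional and are all negative at $c$, so they belong to a single
coarse Lyapunov subgroup $U$. The other exponents are negative at $a$, and
their subspaces add up to an ideal of $\mathfrak v$. Thus $V=UF$, where $a$
acts isometrically on $U$ and contracts the normal subgroup $F$. By hypothesis
and by induction there is a set $X'$ which is good for both $U$ and $F$.

Choose compact sets $C_1\subset C_2\subset\dots\subset X'$ with
$\mu(C_j)\to1$. Almost every $x$ has the following two properties.
\begin{enumerate}
\item[(a)] For all large $j$, the set $\{n\ge0:a^nx\in C_j\}$ has density
greater than $1/2$.
\item[(b)] $lx\in X'$ for Haar almost every $l\in H\cap U$.
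\end{enumerate}
Indeed, the densities in (a) exist by Birkhoff's theorem, increase with $j$,
and have integral $\mu(C_j)$, so they tend to $1$ almost everywhere. Property
(b) follows from Fubini's theorem, since $H$ preserves $\mu$.

Suppose that $x$ and $y=ufx$ both satisfy (a) and (b), where $u\in U$ and
$f\in F$. We show that $u$ and $f$ lie in $H$.

By (a), there are $j$ and infinitely many $n$ for which $C_j$ contains both
$a^nx$ and
\[
 a^ny=(a^nua^{-n})(a^nfa^{-n})\,a^nx .
\]
Along a subsequence of these $n$ we have $a^nx\to z$ and
$a^nua^{-n}\to u'\in U$, while $a^nfa^{-n}\to e$. Then $z$ and $u'z$ lie in
$C_j\subset X'$, so $u'\in H$. As $a$ acts isometrically on $U$, we have
$a^{-n}u'a^n\to u$ along the same subsequence. Since $H$ is closed and
normalized by $a$, we obtain $u\in H$.

Now (b), for $x$ and for $y$, provides $l\in H\cap U$ such that $X'$ contains
both $lx$ and $lu^{-1}y=(lfl^{-1})\,lx$. Since $lfl^{-1}\in F$ and $X'$ is
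good for $F$, we get $lfl^{-1}\in H$, and hence $f\in H$. \qed

\medskip
Theorem \ref{im} is now proved.

\section{Proof of Proposition \ref{pinsker}.}\label{entropy}

We include a proof to show that this known criterion needs neither smooth
ergodic theory nor leafwise measures. The argument goes back to Rokhlin and
Sinai (see \cite{Ro}), and its second half follows Blanchard, Host and Ruette
\cite[\S3.1]{BHR}. Ergodicity of $c$ is not assumed.

For a finite partition $\cP$ write $\cP_n^\infty=\bigvee_{i\ge n}c^{-i}\cP$,
and let $H_\mu(\cdot\mid\cdot)$ denote conditional entropy. We use the
following standard consequence of Pinsker's formula \cite[\S7]{Ro}. For finite
partitions $\cP,\cQ,\cS$ such that $\cS$ refines $\cQ$,
\begin{equation}\label{remote}
 \lim_{n\to\infty}H_\mu(\cQ\mid\cS_1^\infty\vee\cP_n^\infty)
 =H_\mu(\cQ\mid\cS_1^\infty).
\end{equation}

For $z\in X$ the monotone function $r\mapsto\mu(B(z,r))$ is differentiable at
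almost every $r$. For such $r$, the shell $\{|d(\cdot,z)-r|\le\varepsilon\}$
has measure $O(\varepsilon)$. Take a refining sequence of partitions $\cP(j)$
with diameters tending to $0$, each generated by finitely many such balls. By
the Borel--Cantelli lemma, for almost every $x$ and every $j$, the point
$c^nx$ eventually avoids the shells with $\varepsilon=n^{-2}$ of the balls
defining $\cP(j)$. For $w\in W_c^-$ the distance $d(c^nx,c^nwx)$ decays
exponentially. Hence, for such $x$ and all $w\in W_c^-$, the
$\cP(j)$-itineraries of $x$ and $wx$ eventually agree.

Put $\cQ=\{E,X\setminus E\}$ and $h=H_\mu(\cQ\mid\cQ_1^\infty)$.

\smallskip
Suppose that $h=0$. Then $E$ is $\cQ_n^\infty$-measurable mod $0$ for every
$n$. So \eqref{remote}, applied to the triple $\cQ,\cS,\cS$, gives
$H_\mu(\cS\mid\cS_1^\infty\vee\cQ)=H_\mu(\cS\mid\cS_1^\infty)$ for every
finite $\cS$. Thus $\cQ$ and $\cS$ are conditionally independent over
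$\cS_1^\infty$, that is, $\mu(E\mid\cS_0^\infty)=\mu(E\mid\cS_1^\infty)$.
Taking $\cS=c^{-m}\cP(j)$ for $m=0,1,\dots$, we find that almost everywhere
\[
 \mu\bigl(E\mid\cP(j)_0^\infty\bigr)
 =\limsup_{m\to\infty}\mu\bigl(E\mid\cP(j)_m^\infty\bigr).
\]
The right side depends only on the tail of the itinerary, so it is constant
along $W_c^-$. The left side tends to $1_E$ almost everywhere as $j\to\infty$.
Hence $1_E$ is constant along $W_c^-$.

\smallskip
Suppose that $h>0$. Put $\cS(0)=\cQ$ and
$\cS(j)=\cS(j-1)\vee c^{-n_j}\cP(j)$, using \eqref{remote} to choose each
$n_j$ so large that $H_\mu(\cQ\mid\cS(j)_1^\infty)>h/2$. The measurable
partition $\eta=\bigvee_j\cS(j)_1^\infty$ then satisfies
$H_\mu(\cQ\mid\eta)\ge h/2>0$. Consequently every conull set contains points
$x\in E$ and $y\notin E$ in the same atom of $\eta$. For $n>n_j$ the points
$c^nx$ and $c^ny$ lie in the same atom of $\cP(j)$, so $d(c^nx,c^ny)\to0$.

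For large $n$ write $c^ny=\exp(v_n)c^nx$ with $v_n\to0$ in $\g$. Since $X$ has
positive injectivity radius, $v_{n+1}=\Ad(c)v_n$ for all large $n$. Together
with $v_n\to0$ this forces $v_n\in E_c^-$, and so $y\in W_c^-x$. Hence $1_E$
is not constant along $W_c^-$.

\smallskip
The statement about factors follows, because a factor has zero entropy exactly
when all its two-set partitions do, and countably many sets separate its
points. \qed

\end{document}
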